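\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem*{coryA}{Corollary A}
\newtheorem*{coryC}{Corollary C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\Crit}{\operatorname{Crit}}

\title{\bf Smoothness of the Dulac time of saddle-node unfoldings\\ and the criticality of Loud's centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marde\v si\'c, Mar\'in, Saavedra and Villadelprat obtained uniform asymptotic expansions for the orbits and the Dulac time of a saddle-node unfolding in normal form, under conditions on a Newton diagram. Our first result (Theorem~A) removes these conditions and replaces the expansion of the orbits by smoothness in the point and in all the parameters, in the optimal range. The second (Theorem~B) treats the Dulac time of an arbitrary unfolding between arbitrary sections, with a sharp Gevrey bound in the analytic case. Finally (Theorem~C) we study the two segments of the Loud family on which no bound for the criticality at the outer boundary was known. It follows that this criticality is always at most two, and that the number of critical periods in the family is bounded. The values we find confirm one part of a conjecture of Mar\'in and Villadelprat and refute others.
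\end{abstract}

\section{Introduction and main results}

The subject of this paper is the passage of planar orbits near a saddle-node, and its dependence on the parameters of an unfolding. The question originates in the period function of the Loud family
\begin{equation}\label{loud}
\dot u=-v+uv,\qquad \dot v=u+Du^2+Fv^2,\qquad \nu=(D,F)\in\R^2 .
\end{equation}
The period annulus $\mathscr P_\nu$ of the origin is bounded in $\mathbb{RP}^2$ by the center and by a polycycle $\Pi_\nu$, the outer boundary. A critical period is an isolated critical point of the period function, and Chicone conjectured that there are at most two. For $F=1$ and $-1<D<0$ the polycycle has a saddle-node at infinity.

To handle this situation, Marde\v si\'c, Mar\'in, Saavedra and Villadelprat \cite{MMSV} proved uniform expansions for the Dulac time of
\[
\frac{1}{yU(x,y)}\bigl(P_\varepsilon(x)\partial_x-V(x)y\partial_y\bigr),
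\]
and for the orbits of an auxiliary linear equation. Their setting is restrictive in several ways. There is one unfolding parameter, the unfolding is in the integrable form above, the sections are normalized, and the weak separatrix is at infinity. Moreover, the largest root of $P_\varepsilon$ must satisfy three hypotheses (H0)--(H2): it is simple, an associated Newton diagram has one compact side, and the corresponding principal part is positive. The method was refined in \cite{MSV} to treat $F=0$. For hyperbolic saddles a general theory is available \cite{MV21}. We show that none of these restrictions is needed.

We begin with the orbits. Let $P(x;\nu)$ and $V(x;\nu)>0$ be smooth for $|x|\le1$ and $\nu$ near $\nu_0\in\R^d$. Our only assumption is that
\begin{equation}\label{hyp}
\text{$x=0$ is an isolated zero of $P(\,\cdot\,;\nu_0)$, and $P(x;\nu_0)>0$ for $0<x\le 1$.}
\end{equation}
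Put $\rho=V(0;\nu_0)/P_x(0;\nu_0)\in(0,\infty]$, so that a saddle-node corresponds to $\rho=\infty$. Let $\vartheta_\nu$ be the largest zero of $P(\,\cdot\,;\nu)$, or $-1$ if there is none. For $x>\vartheta_\nu$, every solution of
\begin{equation}\label{lin}
P\,y'=\lambda V y-U(x)
\end{equation}
is the sum of $y_L$ and a multiple of $\D$, where
\begin{equation}\label{sol}
\D(x)=\exp\Bigl(\lambda\int_1^x\frac VP\Bigr),\qquad y_L(x)=\D(x)\int_x^{x_0}\frac{U}{P\,\D}.
\end{equation}
We write $\|U\|_k=\|U\|_{C^0[-1,1]}+\|U\|_{C^k[-1/2,1/2]}$.

\begin{bigtheo}\label{A}
Let $k\ge1$, $\lambda_0>k/\rho$ and $x_1\in(0,1]$. There exist a neighbourhood $W$ of $(0,\nu_0)$ and $C>0$ with the following property. For all $\lambda\ge\lambda_0$, $x_0\in[x_1,1]$ and $U$ with $\|U\|_k<\infty$, the functions $y_L$ and $\D$ extend from $W\cap\{x>\vartheta_\nu\}$ to $C^k$ functions of $(x,\nu)\in W$, and
\[
\|y_L\|_{C^k(W)}\le C\|U\|_k/\lambda,\qquad \|\D\|_{C^k(W)}\le C/\lambda .
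\]
The extension of $\D$ vanishes for $x\le\vartheta_\nu$.
\end{bigtheo}

\begin{coryA}
Let $\ell<k$. For $(\vartheta_\nu,\nu)$ near $(0,\nu_0)$ and small $s>0$,
\[
y_L(\vartheta_\nu+s)=\sum_{j=0}^{\ell}c_js^j+s^\ell h_\ell(s),\qquad |(s\partial_s)^rh_\ell(s)|\le Cs\,\|U\|_k/\lambda\quad(0\le r\le k).
\]
The $c_j$ are uniformly bounded linear functionals of $U$. They are analytic in $(\vartheta_\nu,\nu,\lambda)$ if the data are analytic. The same holds for $\D$, with $c_j=0$ and $1$ in place of $\|U\|_k$.
\end{coryA}

The norm used in \cite{MMSV} dominates $\|U\|_k$. Hence Corollary~A contains \cite[Theorem~A]{MMSV} with (H0)--(H2) deleted. It also gives a rate, and it controls $s\partial_s$ rather than $\lambda^{-1}s\partial_s$.

We turn to the Dulac time. Consider a smooth family
\begin{equation}\label{X}
X_\nu=\frac{1}{U(x,y;\nu)}\,Y_\nu,\qquad Y_\nu=A(x,y;\nu)\partial_x-y\partial_y,
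\end{equation}
where $P=A(x,0;\nu)$ satisfies \eqref{hyp}, and define $\rho$ with $V=1$. Every unfolding of an isolated semi-hyperbolic point with a hyperbolic sector takes this form if the weak separatrix persists as $y=0$. The line $y=0$ is polar when $U(x,0;\nu)\equiv0$.

Let $\Sigma_1$ and $\Sigma_2$ be any smooth families of transverse sections. The first is parametrized by $s$ and meets the stable separatrix of the origin at $(s,\nu)=(0,\nu_0)$. The second crosses the positive $x$-axis and carries a coordinate that vanishes there. Let $\Omega$ be the set of $(s,\nu)$ near $(0,\nu_0)$ whose orbit reaches $\Sigma_2$. The Dulac map $\D(s;\nu)$ and the Dulac time $T(s;\nu)$ are defined on $\Omega$.

When $\vartheta_\nu$ is near $0$, let $s_\nu$ correspond to the stable separatrix of $(\vartheta_\nu,0)$. We orient $s$ so that $\Omega$ is given by $s>s_\nu$. For analytic data we put
\[
q_\nu(r)=\max\bigl\{|P(\vartheta_\nu+u;\nu)/u|:\ u\in\mathbb C,\ |u|=r\bigr\}.
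\]

\begin{bigtheo}\label{B}
The following assertions hold for the family \eqref{X}.
\begin{enumerate}[(1)]
\item Let $1\le k<\rho$. The map $\D$, extended by zero, is $C^k$ in a neighbourhood of $(0,\nu_0)$. If $U(x,0;\nu)\equiv0$, then $T$ also extends to a $C^k$ function of $(s,\nu)$ there.
\item Let $\rho=\infty$ and let $U$ be arbitrary. For every $k\ge1$ there are $C^k$ functions $\pi$ and $R$ near $(0,\nu_0)$, with $\partial_s\pi\ne0$, such that on $\Omega$
\[
T(s;\nu)=\int_{\pi(s;\nu)}^1\frac{U(x,0;\nu)}{P(x;\nu)}\,dx+R(s;\nu).
\]
\item Let the data be analytic, $\rho=\infty$ and $U(x,0;\nu)\equiv0$. There are $C,K,r_0>0$ such that
\[
\Bigl|T(s_\nu+s;\nu)-\sum_{j<\ell}c_j(\nu)s^j\Bigr|\le\frac{C}{1-\ell q_\nu(r)}\Bigl(\frac{Ks}{r}\Bigr)^{\ell}
\]
whenever $|\nu-\nu_0|,|\vartheta_\nu|\le r_0$, $0<r,s\le r_0$, $\ell\ge1$ and $\ell q_\nu(r)<1$. Each $c_j$ is an analytic function of $(\vartheta_\nu,\nu)$ near $(0,\nu_0)$.
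\end{enumerate}
\end{bigtheo}

By Taylor's formula, (1) and (3) contain \cite[Theorem~B]{MMSV}. Assertion (2) covers the case, set aside there, in which the singular points are at finite distance. Its proof uses finitely many derivatives, so by the center manifold theorem it also applies when no smooth family of weak separatrices exists.

Suppose that $P(\,\cdot\,;\nu_0)$ has multiplicity $\mu+1$, and let $d_\nu$ be the largest modulus of the small complex zeros of $P(\,\cdot\,;\nu)$. Then $q_\nu(r)\le C(r+d_\nu)^\mu$. So, with new constants, (3) gives the Gevrey bound $C(K\ell^{1/\mu}s)^\ell$ for all $\ell\le c\,d_\nu^{-\mu}$. These ranges cannot be improved.

\begin{ex}
Take $A=P$, $U=xy$ and $\Sigma_1=\{y=1\}$. Then $PT'=T-x$, which is also an instance of \eqref{lin}. For $P=x(x+\varepsilon)$ with $\varepsilon\ge0$, the Taylor coefficients satisfy $(1-\varepsilon)c_1=1$ and $(1-j\varepsilon)c_j=(j-1)c_{j-1}$. These equations are incompatible for $\varepsilon=1/k$, so $T$ is not $C^k$ when $\rho=k$. In particular, the neighbourhoods in Theorems \ref{A} and~\ref{B} must shrink as $k$ grows. For $P=x^{\mu+1}$ we get $c_{1+n\mu}=\prod_{i<n}(1+i\mu)$, so the Gevrey order $1/\mu$ is attained.
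\end{ex}

The proofs rest on differentiation along the flow against an exponential weight, as in the theory of invariant foliations \cite{Fe}. Finite smoothness of the Dulac map is familiar from finitely smooth normal forms \cite{IY,DRR}, and the integral in (2) is a real counterpart of the temporal normal form in \cite{RT}. The Gevrey character of the series at $\nu=\nu_0$ is classical; see \cite{KS} for weak manifolds in generic unfoldings.

We finally return to \eqref{loud}. The criticality $\Crit(\nu_0)$ is the maximal number of critical periodic orbits that tend to $\Pi_{\nu_0}$, in the Hausdorff sense, as $\nu\to\nu_0$. Extending \cite{MMV,MMSV,MSV}, Mar\'in and Villadelprat \cite[Theorem~A]{MV} proved that $\Crit\le2$ outside the segments
\[
\{-1\}\times[0,1]\qquad\text{and}\qquad\{0\}\times[0,2],
\]
and that $\Crit\ge1$ on $\{0\}\times[\frac14,2]$. No upper bound was known on these segments, which contain both ends of the segment studied in \cite[Theorem~C]{MMSV}. They conjectured the value $0$ on the first segment, $1$ on $\{0\}\times(0,2]$ and $2$ at the origin.

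\begin{bigtheo}\label{C}
In the family \eqref{loud}:
\begin{enumerate}[(1)]
\item $\Crit=0$ on $\{-1\}\times[0,1]$ and on $\{0\}\times[0,\frac29]$;
\item $\Crit=1$ on $\{0\}\times(\frac14,2]$;
\item $\Crit\le2$ on $\{0\}\times(\frac29,\frac14]$, and $\Crit=2$ on $\{0\}\times[F_1,\frac14]$ for some $F_1<\frac14$.
\end{enumerate}
The upper bounds hold, for $\nu$ near $\nu_0$, for all critical periodic orbits not contained in a suitable compact subset of $\mathscr P_{\nu_0}\cup\{0\}$.
\end{bigtheo}

The last sentence matters because $\Pi_\nu$ is discontinuous at some of these parameters. Thus the conjecture is true on the first segment and for $F>\frac14$, and false on $\{0\}\times([0,\frac29]\cup[F_1,\frac14])$. By the compactness argument in \cite[\S1]{MV}, finite criticality on the two segments implies a uniform bound on the number of critical periods. We obtain the following.

\begin{coryC}
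The criticality at the outer boundary is at most two for every $\nu\in\R^2$. The number of critical periods of \eqref{loud} is bounded independently of $\nu$.
\end{coryC}

The first assertion is the counterpart of the theorem of Chicone and Jacobs \cite{CJ} at the inner boundary. The non-reversible quadratic centers have monotone period, see \cite{LL} and the references there. We do not prove Chicone's conjecture: the uniform bound is not effective. Nor do we find the exact criticality for $\frac29<F<F_1$. Since the polycycles in Theorem~\ref{C} have nilpotent vertices, its proof is independent of Theorems \ref{A} and~\ref{B}.

\section{Orbital results}

This section contains the proofs of Theorem~\ref{A} and Corollary~A. Both this section and the next rely on one estimate.

\begin{lem}\label{var}
Let $A$ be smooth on $\R\times[0,y_1]\times N_0$ with bounded derivatives, where $y_1\le1$, and assume $A_x\le\delta$ with $\delta>0$. Put $y(t)=y_1e^{-t}$ and let $x(t)$ solve $\dot x=A(x,y(t);\nu)$, $x(0)=s$. For $t\ge0$, the derivatives of $x(t)$ of order $j\ge1$ in $(s,\nu)$ are $O(e^{j\delta t})$. Consequently
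\[
\|H(x(t),y(t);\nu)\|_{C^k}\le C\|H\|_{C^k}\,e^{k\delta t}.
\]
\end{lem}

\begin{proof}
A derivative $u$ of order $j$ satisfies $\dot u=A_xu+f$ with $|u(0)|\le1$. If $j=1$ then $f$ is bounded. If $j\ge2$ then $f$ is a sum of products of bounded functions and derivatives of $x(t)$ of order less than $j$, of total order at most $j$. By induction $f=O(e^{j\delta t})$. In both cases
\[
|u(t)|\le e^{\delta t}+\int_0^te^{\delta(t-t')}|f(t')|\,dt'\le Ce^{j\delta t}.
\]
The last assertion follows from the chain rule.
\end{proof}

To apply the lemma we localize. Suppose that $A(x,0;\nu)$ satisfies \eqref{hyp}, and let $\delta>A_x(0,0;\nu_0)$. Choose $\eta\le\frac14$, $y_1>0$ and a neighbourhood $N_0$ of $\nu_0$ such that, for $y\le y_1$ and $\nu\in N_0$,
\[
A_x\le\delta\ \text{ if }|x|\le2\eta,\qquad A>0\ \text{ if }\eta/2\le x\le2\eta,\qquad A\ne0\ \text{ if }x=-\eta .
\]
Take a smooth $\chi:\R\to[-2\eta,2\eta]$ with $\chi(x)=x$ on $[-\eta,\eta]$ and $0\le\chi'\le1$, constant for large $|x|$. Replace $x$ by $\chi(x)$ in the data. Then $A_x\le\delta$ everywhere. An orbit from $|x|<\eta$ that reaches $x=\eta$ has not left the strip before, since $x=-\eta$ can be crossed in only one direction. So these orbits are unchanged. We fix a smooth function $\sigma(x)$ equal to $1$ for $x\le\eta/2$ and to $0$ for $x\ge\eta$.

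\begin{proof}[Proof of Theorem \ref{A}]
Localize $A=P/V$ with $1/\rho<\delta<\lambda_0/k$ and $\eta\le x_1$. Shrink $N_0$ so that $P>0$ on $[\eta/2,1]$, and let $W=(-\eta/4,\eta/4)\times N_0$. Let $f$ be $y_L$ or $\D$, with $U=0$ in the second case. If $x>\vartheta_\nu$, the orbit of $A\partial_x$ through $x$ crosses $\eta$. Along it, by \eqref{lin},
\[
\frac d{dt}\bigl(e^{-\lambda t}(\sigma f)(x(t))\bigr)=-e^{-\lambda t}\bigl(\sigma U/V-A\sigma'f\bigr)(x(t)).
\]
Therefore
\begin{equation}\label{rep}
f(x)=\int_0^\infty e^{-\lambda t}(\sigma U/V)(x(t))\,dt-\int_{t_0}^\infty e^{-\lambda t}(A\sigma'f)(x(t))\,dt,
\end{equation}
where $t_0>0$ is a lower bound for the time needed to go from $\eta/4$ to $\eta/2$.

The right-hand side makes sense on all of $W$, because $\sigma'$ is supported in $[\eta/2,\eta]$. On that interval \eqref{sol} gives $\|y_L\|_{C^k}\le C(1+\lambda)^k\|U\|_k$ and $\|\D\|_{C^k}\le C(1+\lambda)^k$. By Lemma~\ref{var} we may differentiate $k$ times under both integrals. Apart from the factor $\|U\|_k$ for $y_L$, the result is bounded by
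\[
C\,\frac{1+(1+\lambda)^ke^{-(\lambda-k\delta)t_0}}{\lambda-k\delta}\le\frac{C'}\lambda .
\]
If $x\le\vartheta_\nu$ the orbit never meets the support of $\sigma'$, so the extension of $\D$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $\sum c_js^j$ be the Taylor polynomial of degree $\ell$ at $\vartheta_\nu$, and let $R$ be the remainder. By Theorem~\ref{A}, $|s^iR^{(i)}|\le Cs^{\ell+1}\|U\|_k/\lambda$ for all $i\le k$. This is the estimate for $h_\ell=s^{-\ell}R$.

Differentiating \eqref{lin} $j$ times at $\vartheta_\nu$ expresses $(\lambda V-jP_x)c_j$ as a polynomial in $\lambda$, in $c_0,\dots,c_{j-1}$ and in the derivatives of $P,V,U$ at $\vartheta_\nu$. Since $\lambda V-jP_x>0$, the analyticity follows. For $\D$ we have $U=0$, so all the $c_j$ vanish.
\end{proof}

\section{Temporal results}

Here we prove Theorem~\ref{B}. The point is to write the Dulac map and time as integrals over a fixed half-line, so that the exit time never has to be differentiated.

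We localize \eqref{X} as above, with $y_1$ so small that the stable separatrix meets $y=y_1$ in $|x|<\eta/4$. The transitions from $\Sigma_1$ to $\{y=y_1\}$ and from $\{x=\eta\}$ to $\Sigma_2$ are regular, and the second preserves $y=0$. Hence it suffices to prove (1) and (2) for these two local sections, with $|s|<\eta/4$.

\begin{lem}\label{int}
There are smooth functions $H_\D$ and $H_T$, with bounded derivatives, such that on $\Omega$
\[
\D=\int_0^\infty H_\D(x(t),y(t);\nu)\,dt,\qquad T=\int_0^\infty H_T(x(t),y(t);\nu)\,dt .
\]
The second formula also holds for orbits in $y=0$ that go from $x<\eta/2$ to $x=\eta$. The first integral is zero outside $\Omega$. The function $H_\D$ vanishes on $y=0$, and so does $H_T$ if $U$ does.
\end{lem}

\begin{proof}
For a point with $\eta/2\le x\le\eta$, let $I$ be the ordinate at which its orbit meets $x=\eta$. Let $J$ be the integral of $U$ along $Y_\nu$ up to that point. These functions are smooth, with $Y_\nu I=0$ and $Y_\nu J=-U$. Put
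\[
H_\D=-I\,Y_\nu\sigma,\qquad H_T=\sigma U-J\,Y_\nu\sigma .
\]
The first formula holds because $I$ is constant while $\sigma$ goes from $1$ to $0$. For the second, integration by parts up to $x=\eta$ gives $\int(1-\sigma)U\,dt=-\int J\,Y_\nu\sigma\,dt$. Orbits outside $\Omega$ never reach $x=\eta/2$. The assertions about $y=0$ follow from the definitions of $I$ and $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Choose $1/\rho<\delta<1/k$. If $H=yH_1$, Lemma~\ref{var} bounds the $C^k$ norm of $H(x(t),y(t);\nu)$ by $Ce^{-(1-k\delta)t}$. So the integrals in Lemma~\ref{int} are $C^k$ in a full neighbourhood of $(0,\nu_0)$.

(2) Now we can arrange $|A_x|\le\delta<1/(3k+1)$. Write $A=P+yA_1$ and let $\varphi_t$ be the flow of the localized $P\partial_x$. For $0\le t\le t'$,
\[
\frac{d}{dt'}\,\varphi_{t-t'}(x(t'))=(\partial_x\varphi_{t-t'})(x(t'))\;y(t')A_1(x(t'),y(t');\nu).
\]
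By Lemma~\ref{var}, applied to $A$ and to $-P$, this has $C^k$ norm at most $Cy_1e^{-t'+(2k+1)\delta t'}$. Hence $\pi=\lim_{t'\to\infty}\varphi_{-t'}(x(t'))$ exists, and
\[
\|x(t)-\varphi_t(\pi)\|_{C^k}\le Cy_1e^{-t+(2k+1)\delta t}.
\]
For small $y_1$, the case $t=0$ gives $\partial_s\pi>0$ and $|\pi|<\eta/2$.

It follows that $H_T(x(t),y(t);\nu)-H_T(\varphi_t(\pi),0;\nu)$ has $C^k$ norm $O(e^{-t+(3k+1)\delta t})$, so its integral is $C^k$. On $\Omega$ we have $x(t)\to+\infty$, hence $\varphi_t(\pi)\to+\infty$. By Lemma~\ref{int}, the integral of $H_T(\varphi_t(\pi),0;\nu)$ is then $\int_\pi^\eta U(x,0;\nu)P^{-1}dx$. The integral from $\eta$ to $1$ is smooth in $\nu$.

(3) We use the original analytic data. Write $T=T_1(s)+\int_0^\infty f_t(s)\,dt$. Here $T_1$ is the analytic time from $\Sigma_1$ to $\{y=y_1\}$. The function $f_t$ equals $U(x(t),y(t);\nu)$ before the orbit meets $\Sigma_2$, and $0$ afterwards. Thus $|f_t|\le Ce^{-t}$.

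Treat $\vartheta$ as a small complex parameter and replace $A$ by $A-P(\vartheta;\nu)$. Nothing changes when $\vartheta=\vartheta_\nu$. The stable separatrix of $(\vartheta,0)$ is the fixed point of
\[
\xi\longmapsto\vartheta-\int_t^\infty A(\xi(t'),y(t');\nu)\,dt'.
\]
Since $A_x$ is small, this is a contraction for the norm $\sup e^t|\xi(t)-\vartheta|$. So $\xi$ is holomorphic in $(\vartheta,\nu)$ and $\xi(t)=\vartheta+O(e^{-t})$.

For a complex orbit, $u=x-\xi$ satisfies
\[
\dot u=u\Bigl(\frac{P(\vartheta+u)-P(\vartheta)}{u}+O(e^{-t})\Bigr).
\]
With $q=q_\nu(r)$, we get $|u(t)|\le C|u(0)|e^{qt}$ as long as $|u|\le r$. Therefore, for some $K_0$, the function $f_t(s_\nu+s)$ is holomorphic and $O(e^{-t})$ in the disc $|s|\le r_t:=re^{-qt}/K_0$. Real orbits from this disc have not met $\Sigma_2$ at time $t$.

Let $f$ be bounded by $B$ both on a disc $|s|\le r_t$, where it is holomorphic, and on $(0,r_0]$. Then its Taylor remainder of order $\ell$ is at most $3B(2s/r_t)^\ell$ on $(0,r_0]$. For $s\le r_t/2$ this follows by summing Cauchy's estimates. For $s\ge r_t/2$ we bound $f$ and its Taylor polynomial separately. Applying this to $f_t$ and integrating, we obtain the bound
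\[
C\Bigl(\frac{2K_0s}{r}\Bigr)^\ell\int_0^\infty e^{-(1-\ell q)t}\,dt,
\]
as required. The term $T_1$ satisfies a better estimate.

Finally, for given $j$ we have $jq\le\frac12$ if $r$ is small and $(\vartheta,\nu)$ is near $(0,\nu_0)$. The integral of the $j$-th Taylor coefficient of $f_t$ then converges uniformly, so $c_j$ is holomorphic.
\end{proof}

\section{Loud's system}

This section is devoted to Theorem~\ref{C}. Its notation is independent of the preceding sections.

\subsection{The derivative of the period}

With $w=1-u$, $a=1+D$ and $b=-D$, system \eqref{loud} becomes
\[
\dot w=wv,\qquad \dot v=Fv^2+\phi(w),\qquad \phi=(1-w)(a+bw).
\]
We pass to a potential system, as in \cite{RV}. Put
\[
g=-w^{-2F}\phi,\quad \Phi=\int_1^wg\,\frac{dw}w,\quad z=\int_1^ww^{-F-1}dw,\quad p=w^{-F}v,\quad G=w^Fg=\Phi_z .
\]
Then $\dot z=p$, $\dot p=-G$, $G_z=F\phi-w\phi'$, and $h=p^2/2+\Phi$ is a first integral. A periodic orbit meets $v=0$ at $w_-<1<w_+$, and $a+bw>0$ on $[w_-,w_+]$. We follow its upper half. It takes time $\tau(h)=\tau_-+\tau_+$, where $\tau_\pm$ is spent in $\pm(w-1)>0$. Primes on functions of $h$ denote $d/dh$.

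For $w>1$ we use $\theta=w\partial_w$ and
\[
m=\frac\Phi g,\qquad \kappa=\frac{\theta g}{g}=k+\gamma,\qquad k=\frac w{w-1}-2F,\qquad \gamma=\frac{bw}{a+bw},\qquad \Theta=m\theta=\Phi\partial_\Phi .
\]
Note that $\theta m=1-m\kappa$. Regarding a function $\psi$ of $w>1$ as a function of $\Phi$, set
\[
\A\psi=\int_0^{\sqrt{2h}}\psi\,dp=\sqrt{h/2}\int_0^1\frac{\psi(hs)}{\sqrt{1-s}}\,ds .
\]
Then
\begin{equation}\label{abel}
h(\A\psi)'=\A(\Theta+\tfrac12)\psi,\qquad \A\Phi^{-\sigma}=c_\sigma h^{1/2-\sigma}\quad(\sigma<1).
\end{equation}
For $w\le1$ we use $\Lambda=w^{-2F}\dot v$. Along an orbit, $\Lambda_w=w^{-2F}\phi'$ and $\Lambda(1)=2Fh$.

For $F>0$ and $1<w_2<w_+$ we define
\begin{gather*}
L=\int_{w_-}^1\frac{\Lambda_w}{\Lambda^2v}\,dw,\qquad N=\int_{w=1}^{w=w_2}\bigl(p^{-3}-(2h)^{-3/2}\bigr)dz\ge0,\\
R=\A(w^{-F}E),\qquad E=\frac1{4F}+m-m^2(F+\kappa).
\end{gather*}
A direct computation gives $w^{-F}E=(\frac14-\Theta^2)(w^{-F}/F)$.

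\begin{lem}\label{form}
Let $\tau_1$ be the time from $w_-$ to a fixed $w_1<1$, and $\tau_2$ the time from a fixed $w_2>1$ to $w_+$.
\begin{enumerate}[(a)]
\item $h\tau_\pm'=\int(\frac12-\Phi G_z/G^2)\,dt$ over the corresponding arc. For $w>1$, $\Phi G_z/G^2=m(F+\kappa)$.
\item If $F\ge0$, then $\displaystyle\tau_1'=\frac1{v\Lambda}\Big|_{w_1}+\int_{w_-}^{w_1}\frac{\Lambda_w}{\Lambda^2v}\,dw$.
\item $\displaystyle\tau_2'=\frac1{pG}\Big|_{w_2}-\int\frac{G_z}{G^2}\,dt=\frac1{p(w_2)G(w_+)}+\int\Bigl(\frac G{G(w_+)}-1\Bigr)\frac{dz}{p^3}$, over the arc $w\ge w_2$.
\item If $F>0$, then $\displaystyle\tau'=L+\frac R{h^2}=L-N+\frac{w_2^{-F}}{F(2h)^{3/2}}+\tau_2'$.
\end{enumerate}
\end{lem}

\begin{proof}
Formula (a) is classical \cite{Ch}. It follows from $\tau_+=\A(1/G)$ and \eqref{abel}, and likewise for $\tau_-$.

For (b), differentiate $\tau_1=\int_0^{v(w_1)}dv/\dot v$. Use $\partial_hv(w_1)=w_1^{2F}/v$, $dv=\dot v\,dw/(wv)$, and $\partial_hw=-w/\Lambda$ at fixed $v$. If $F>0$ we may take $w_1=1$, so that
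\[
\tau_-'=L+\frac1{F(2h)^{3/2}}.
\]
For (c), differentiate $\tau_2=\int_0^{p(w_2)}dp/G$ and then integrate by parts.

Since $\tau_+=(\A z)'$, \eqref{abel} gives $h^2\tau_+'=\A(\Theta^2-\frac14)z$. As $z=(1-w^{-F})/F$, this equals $R-\sqrt{2h}/(4F)$, which proves the first equality in (d). For the second, the time from $1$ to $w_2$ has derivative $-\int p^{-3}dz$.
\end{proof}

\begin{lem}\label{right}
Let $w>1$ and $a+bw>0$.
\begin{enumerate}[(a)]
\item If $a\le b$, $a+b>0$ and $F<1$, then $\kappa\ge2-2F$ and $m\le1/\kappa$. If also $F>0$, then
\[
E\ge E_\infty:=\frac{1-2F}{4F(1-F)^2}.
\]
\item If $a\ge0$ and $F<\frac12$, then $m\le m_0:=\frac{k+1-\gamma}{k(k+1)}$. If also $0<F\le\frac9{40}$, then $E\ge c/F$ for an absolute constant $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\theta\kappa=-\frac w{(w-1)^2}+\frac{abw}{(a+bw)^2}\le0$, and $\kappa\to2-2F$ as $w\to\infty$. Hence $g=\int_1^w\kappa g\,dw/w\ge\kappa\Phi$. Therefore $E=\frac1{4F}+m(1-m\kappa)-Fm^2\ge\frac1{4F}-\frac F{(2-2F)^2}=E_\infty$.

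(b) Since $k$ decreases, $g(we^{-s})/g(w)\le e^{-ks}(1-\gamma+\gamma e^{-s})$ for $0\le s\le\log w$. The right-hand side is positive for all $s$, because $\gamma\le1$. Integrating over $s>0$ gives $m\le m_0$.

If $m(F+\kappa)\le1$ then $E\ge1/(4F)$. Otherwise $E\ge1/(4F)-Q$, where
\begin{equation}\label{Q}
Q=m_0^2(F+\kappa)-m_0=\frac{(k+1-\gamma)\bigl(F(k+1)+\gamma(1-F-\gamma)\bigr)}{k^2(k+1)^2}.
\end{equation}
For $\gamma\le0$ the numerator is at most $F(k+1)^2$. For $0\le\gamma\le1$ it is at most $(k+1)\bigl(F(k+1)+(1-F)^2/4\bigr)$. As $k\ge1-2F$, in both cases
\[
4FQ\le\frac{F(1+7F)}{2(1-2F)^2}<0.96\qquad\text{for }F\le\tfrac9{40}.\qedhere
\]
\end{proof}

Fix $\nu_0=(D_0,F_0)$ in one of the two segments. A sequence of periodic orbits, with parameters $\nu\to\nu_0$, is \emph{escaping} if no subsequence stays in a compact subset of $\mathscr P_{\nu_0}\cup\{0\}$. All estimates below refer to the tail of such a sequence. We omit the index and pass to subsequences freely. The constants $c,C>0$ do not depend on the index, and $f\asymp\tilde f$ means $c\le f/\tilde f\le C$.

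If $D_0=-1$, the limit potential is unbounded as $w\to\infty$, so escaping forces $w_-\to0$. If $D_0=0$, it is unbounded as $w\to0$, so $w_+\to\infty$. In both cases $h\ge c$. When $D_0=0$ we rescale $v$ and the time so that $a=1$. Then $b\to0$, and $h\to\infty$ if $F_0\le\frac12$.

\begin{lem}\label{left}
Let $D_0=0$ and $F\ge0$. Then $-\phi'\asymp1$ on $(0,1]$, so $\Lambda$ decreases and $\Lambda\ge2Fh$. Moreover:
\begin{enumerate}[(a)]
\item If $F_0<\frac13$ and $w_1\le1$, then $\int_{w_-}^{w_1}w^{-2F}dw/v\le(Cw_1^c+o(1))h^{-1/2}$. Hence $|L|\le CF^{-2}h^{-5/2}$ if $F>0$.
\item If $F_0>0$, then $w_-^{-2F}\asymp h$ and $-L\ge ch^{-5/2}\int_{w_-}^1w^{-3F}dw\ge ch^{-1-1/(2F)}$.
\item If $F_0>0$, each derivative of $L$ in $(\log h,b,F)$ is $O(|L|\log^j(2+h))$, where $j$ is its order in $F$.
\item If $F_0>0$, $F\le\frac12$ and $b\ge0$, then
\[
h(h^2L)'\ge\Bigl(\frac1{2F}-1-C\frac{\log h}h\Bigr)h^2|L|-Ch^{-1/2}.
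\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The integrand is $w^{-3F}dw/p=w^{1-F}dp/\phi$. Where $\Phi\le h/2$, use the first form and $p\ge\sqrt h$. Where $\Phi\ge h/2$ we have $w\to0$, and $\Phi\le Cw^{-2F}\log(1/w)$ gives $w^{1-F}=o(1/h)$. Use the second form there.

(b) We have $h=\Phi(w_-)\asymp w_-^{-2F}$. So $\Lambda\le\Lambda(w_-)\le Ch$, while $v\le w^F\sqrt{2h}$.

(c) Taking $v$ as variable,
\begin{equation}\label{Lv}
L=\int_0^{\sqrt{2h}}\frac{\phi'\,w^{2F+1}}{\dot v^{3}}\,dv=\sqrt{2h}\int_0^1\frac{\phi'\,w^{1-4F}}{\Lambda^3}\,ds,
\end{equation}
where $w$ is determined by $s^2w^{-2F}+\Phi(w)/h=1$. The derivative of the left-hand side of this equation in $\log w$ is $-\Lambda/h\asymp-1$. Its derivatives in $(\log w,\log h,b)$ are bounded, and each derivative in $F$ costs a factor $1+|\log w|\le C\log(2+h)$. By implicit differentiation the same bounds hold for the logarithmic derivatives of the last integrand, which has constant sign.

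(d) Differentiate the first integral in \eqref{Lv}. The upper limit contributes $O(h^{-5/2})$ to $hL'$. At fixed $v$, the logarithmic derivative of the integrand in $\log w$ is at least $2F+1$, because $|\phi'|$ increases and $\dot v$ decreases with $w$. Finally $h\partial_h\log w=-h/\Lambda$, and $\Lambda\le2Fh+C\log h$ since $F\le\frac12$.
\end{proof}

\subsection{Parameters with criticality zero}

\begin{prop}\label{zero}
If $\nu_0$ lies in $\{-1\}\times[0,1]$ or in $\{0\}\times[0,\frac29]$, then $\tau'>0$ along the tail of every escaping sequence.
\end{prop}

\begin{proof}
Suppose for a moment that $D_0=-1$ and $F\ge0$. Let $w_*\to\frac12$ be the zero of $\phi'$. On $[w_-,1]$ the function $v$ increases, and $\Lambda_w$ changes from positive to negative at $w_*$. Hence
\begin{equation}\label{mean}
\frac{\Lambda_w}{\Lambda^2v}\ge\frac{\Lambda_w}{\Lambda^2v(w_*)}.
\end{equation}
If $F>0$, on $[w_*,1]$ we have $\Lambda\ge2Fh$ and $v\ge c\sqrt h$. So this interval contributes at least $-CF^{-2}h^{-5/2}$ to $L$. Put
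\[
\Delta=\int_{w_-}^1w^{-2F}\phi'\,dw=\Lambda(1)-\Lambda(w_-).
\]

\emph{Case 1: $D_0=-1$, $F_0>0$ and $F\le\frac12$.} By Fatou's lemma, $\liminf\Delta\ge\int_0^1w^{-2F_0}(1-2w)\,dw>0$. Then \eqref{mean} gives $L>0$. Also $R\ge0$ by Lemma~\ref{right}(a), so $\tau'>0$.

\emph{Case 2: $D_0=-1$ and $F\ge\frac12$.} We claim that $w^{-F}E\ge-C\Phi^{-1/2}$. If $F_0<1$, this follows from $E\ge-C$ and $\Phi\le Cw^{2-2F}\le Cw^{2F}$. If $F_0=1$, it holds because $\Phi$, $m$ and $E$ are $O(w^\epsilon)$ for every $\epsilon>0$. By \eqref{abel}, $R\ge-C$.

On the other hand, $\Lambda\le\Lambda(w_*)\le Ch$ and $v\le w^F\sqrt{2h}$. Integrating over $[w_-,2w_-]$ gives
\[
h^2L\ge h^{-1/2}\bigl(cw_-^{1-3F}-C\bigr).
\]
Since $a\to0$ and $w_-\to0$, we have $h=\Phi(w_-)=o(w_-^{-2F})$. As $w_-^{1-3F}\ge w_-^{-F}$, we get $h^2L\to+\infty$.

\emph{Case 3: $F_0\le\frac29$ and $F\sqrt h\to+\infty$.} This includes $D_0=0$ with $0<F_0\le\frac29$. We have $h\ge\Phi(w_+/2)\ge cw_+^{1-2F}\ge cw_+^{2F}$. By Lemma~\ref{right}, $FR\ge c\sqrt h\,w_+^{-F}\ge c$. By Lemma~\ref{left}(a), or by the first paragraph, $Fh^2L\ge-C/(F\sqrt h)\to0$. Thus $\tau'>0$.

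In the remaining cases $F_0=0$, and we first show that
\begin{equation}\label{plus}
h\tau_+'\ge-Ch^{-1/4}.
\end{equation}
By Lemma~\ref{form}(a), only the set where $F+\kappa>0$ can contribute negatively. On this set $m$ and $m(F+\kappa)$ are bounded. For $D_0=-1$ this is Lemma~\ref{right}(a). For $D_0=0$ we have $1-\gamma<1+F+k$ there, so $m\le m_0\le2/k$. On the same set $a+bw\ge c$, so $G\ge cw^Fg^{1/4}\Phi^{3/4}\ge c\Phi^{3/4}$ for $w\ge2$. For $w\le2$ we have $G\asymp\Phi^{1/2}$. Hence $h\tau_+'\ge-C\A\Phi^{-3/4}$, which is \eqref{plus}.

For fixed $w_1<1$ we have $p^2\asymp h$ on $[w_1,1]$. So the time spent there is $O(h^{-1/2})$, and its derivative is $O(h^{-3/2})$.

\emph{Case 4: $F_0=0$, $F\ge0$ and $F\sqrt h$ is bounded.} It suffices to show that $h^{5/4}\tau_1'\to+\infty$ for some $w_1$. If $D_0=-1$, take $w_1=w_*$. Then Lemma~\ref{form}(b) and \eqref{mean} give $\tau_1'\ge1/(\sqrt{2h}\,\Lambda(w_-))$. Here $\Lambda(w_-)=2Fh-\Delta=o(h^{3/4})$, because $\Delta\to0$ and $Fh^{1/4}\to0$.

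If $D_0=0$, then $\frac12\le\Lambda(w_1)\le2Fh+C$ for small fixed $w_1$. By Lemmas \ref{form}(b) and~\ref{left}(a),
\[
\tau_1'\ge\frac1{\sqrt{2h}\,\Lambda(w_1)}-\frac{Cw_1^c+o(1)}{\sqrt h\,\Lambda(w_1)^2}.
\]
For $w_1$ small this is at least $c/h$, and $h\to\infty$.

\emph{Case 5: $F_0=0$ and $F<0$.} For $w<1$ the integrand in Lemma~\ref{form}(a) is at least $\frac12+\Phi w^{1+2F}\phi'/\phi^2$. This exceeds $\frac14$ on $[w_-,w_1]$ if $w_1$ is small. Indeed, $\phi'>0$ there if $D_0=-1$, while $\phi\ge c$ and $\Phi\le C\log(1/w)$ if $D_0=0$. On $[w_1,1]$ the integrand is bounded. Hence $h\tau'\ge\tau_1/4-C$.

The starting point $(w_-,0)$ tends to $(0,0)$. For $\nu=\nu_0$ the orbit of this point is defined for all times and stays in $w=0$. Therefore $\tau_1\to\infty$.
\end{proof}

\subsection{The rest of the segment $D=0$}

From now on $D_0=0$ and $F_0>\frac29$. The relevant quantity is $\beta=bw_+\in(-1,\infty)$. We use $(F,\beta,\xi)$, with $\xi=\log w_+$, as independent variables, and set
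\[
\NN=w_+^{2F-1/2}h^2\tau'\quad\text{if }F<\tfrac13,\qquad\qquad \NN=w_+^{3/2-2F}\tau'\quad\text{if }F>\tfrac34 .
\]
For a fixed vector field, the derivative in $\log w_+$ is $\partial_\xi+\beta\partial_\beta$.

Put $w=w_+\omega$ and $\varrho=1/w_+$. Then $g=w_+^{1-2F}\hat g$ and $dt=w_+^{-1/2}\omega^{-F-1}d\omega/\hat p$, where
\begin{equation}\label{scale}
\hat g=\omega^{-2F}(\omega-\varrho)(1+\beta\omega),\qquad \hat p^{\,2}=2\int_\omega^1\hat g\,\frac{d\omega}\omega .
\end{equation}
The \emph{limit system} is the one with $\varrho=0$. Define $M(F,\beta)$ as the integral over $0<\omega<1$, for the limit system, of $Eg\,dt$ if $F<\frac13$ and of $-G_zG^{-2}dt$ if $F>\frac34$. In the first case the potential vanishes at $\omega=0$. The zeros of $M$ are studied in the Appendix.

\begin{lem}\label{conv}
As $\xi\to\infty$, $\NN$ converges to $M$ together with all its partial derivatives, locally uniformly for $\beta>-1$ and $F\in(0,\frac13)\cup(\frac34,\infty)$.
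\end{lem}

\begin{proof}
Let $\sigma=1-3F$ in the first range and $\sigma=2F-\frac32$ in the second. By Lemma~\ref{form}(d) and (c) respectively, the arc $w\ge3$ contributes to $\NN$ the integral over $3\varrho\le\omega\le1$ of the rescaled form $Eg\,dt$ or $-G_zG^{-2}dt$.

On this interval $\hat g\asymp\omega^{1-2F}$. In the first range $m$ is bounded and $\hat p^{\,2}\asymp1-\omega$. In the second, $\hat p^{\,2}\asymp\omega^{1-2F}(1-\omega)$ and the rescaled $G_z$ is $O(\omega)$. So the integrand is $O(\omega^{\sigma-1}(1-\omega)^{-1/2})$. By \eqref{scale}, the operators $\partial_\beta$ and $\partial_\xi=-\varrho\partial_\varrho$ preserve this bound, and $\partial_F$ costs a factor $1+|\log\omega|$. The integrand and its derivatives converge pointwise as $\varrho\to0$, so dominated convergence applies. The lower limit produces terms $O(\varrho^\sigma\xi^j)$.

The rest of $\NN$ and its derivatives are also $O(\varrho^\sigma\xi^j)$. In the first range $h\asymp w_+^{1-2F}$, and both $h^2L$ and the part of $R$ with $w\le3$ are $O(h^{-1/2})$. Their derivatives lose only powers of $\xi$, by Lemma~\ref{left}(c). In the second range $h$ tends to the finite value $h_0=\int_1^\infty w^{-2F-1}(w-1)\,dw$, with bounded derivatives. The remaining part of $\tau'$ is analytic in $(h,b,F)$ near $h=h_0$, $b=0$.
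\end{proof}

The next three lemmas treat the possible limits of $\beta$ along an escaping sequence. We call the sequence \emph{critical} if $\tau'=0$ along it and $\nu$ is neither of Loud's isochrones $(0,\frac14)$ and $(0,1)$, see \cite{Loud}.

\begin{lem}\label{saddle}
If a critical sequence has $\beta\to-1$, then $\tau''>0$.
\end{lem}

\begin{proof}
The potential has a maximum at $w_s=-1/b$. Put $w_2=w_s/2$, $g_s=w_s^{1-2F}$ and $\lambda=w_s^{2F-3/2}$. Then $\eta=(\Phi(w_s)-h)/g_s\to0^+$ and $h\ge cg_s$.

After the rescaling $w=w_s\omega$, the potential is analytic in $(\omega,F,1/w_s)$, with a nondegenerate maximum at $\omega=1$. The classical expansion of the time near a saddle gives $w_s^{1/2}\tau_2=-B_1\log\eta+B_2$, where $B_1>0$ and $B_2$ are analytic in $(\eta,F,1/w_s)$. Thus $\tau_2'\asymp\lambda/\eta$ and $\tau_2''\asymp\lambda/(g_s\eta^2)$.

In the last formula of Lemma~\ref{form}(d), the third term is $O(\lambda)$ and its derivative is $O(\lambda/g_s)$. As $L<0\le N$, the equation $\tau'=0$ gives $|L|\le C\lambda/\eta$. By Lemma~\ref{left}(c), $|L'|\le C\lambda/(g_s\eta)$. Since $N'\le0$, the term $\tau_2''$ dominates all the negative terms of $\tau''$.
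\end{proof}

\begin{lem}\label{finite}
If a critical sequence has $\beta\to\beta_0\in(-1,\infty)$, then $F_0\notin[\frac13,\frac34]$ and $M(F_0,\beta_0)=0$. If $\beta_0M_\beta(F_0,\beta_0)\ne0$, then $\tau''$ has its sign. If $\beta_0=0$, then $F_0\in\{\frac14,1\}$ and $b\tau''<0$.
\end{lem}

\begin{proof}
Suppose that $F_0\in[\frac13,\frac34]$, and take $w_2=w_+/2$ in Lemma~\ref{form}(d). The last two terms are $O(w_+^{2F-3/2})$. By Fatou's lemma,
\[
\liminf w_+^{3/2-2F}N\ge\int_0^{1/2}\bigl(\hat p(\omega)^{-3}-\hat p(0)^{-3}\bigr)\omega^{-F_0-1}d\omega,
\]
where $\hat p$ refers to the limit system. Near $0$ the integrand behaves like $\omega^{-3F_0}$ if $F_0<\frac12$, like $|\omega\log\omega|^{-3/2}$ if $F_0=\frac12$, and like $\omega^{2F_0-5/2}$ if $F_0>\frac12$. So the integral diverges and $\tau'<0$, a contradiction.

The assertions about $M$ now follow from Lemma~\ref{conv}. If $\beta_0=0$, Proposition~\ref{model} gives $F_0\in\{\frac14,1\}$. We then divide by the parameters, as is done at the other two isochrones in \cite{MV}. By isochronicity, $\NN(F_0,0,\xi)\equiv0$. Hence Lemma~\ref{conv} gives
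\[
\NN=(M_F+o(1))(F-F_0)+(M_\beta+o(1))\beta,\qquad \partial_\xi\NN=o(|F-F_0|+|\beta|),
\]
where $M_F\ne0$ and $M_\beta<0$ by Proposition~\ref{model}(c). So $\NN=0$ implies $|F-F_0|\le C|\beta|$, and therefore $\beta\ne0$. Consequently $(\partial_\xi+\beta\partial_\beta)\NN=(M_\beta+o(1))\beta$.
\end{proof}

\begin{lem}\label{infinite}
Let $\beta\to\infty$ along an escaping sequence. Then $\tau'>0$ if $F_0<\frac13$, and $\tau'<0$ if $\frac12<F_0<2$. If the sequence is critical, then $\tau''>0$ for $\frac13\le F_0\le\frac12$, and $\tau''<0$ for $F_0=2$.
\end{lem}

\begin{proof}
By \eqref{abel}, $hR'=\A(w^{-F}E_1)$ with $E_1=m(\theta E-FE)+E/2$. Both $E$ and $E_1$ are polynomials of degree at most three in $m$, with coefficients polynomial in $\kappa$ and $\theta\kappa$. For the values $m=1/\kappa$ and $\theta\kappa=0$ they reduce to
\begin{equation}\label{pure}
E=\frac1F\Bigl(\frac14-\frac{F^2}{\kappa^2}\Bigr),\qquad E_1=\frac1F\Bigl(\frac12-\frac F\kappa\Bigr)^2\Bigl(\frac12+\frac F\kappa\Bigr).
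\end{equation}

\emph{Case $F_0<\frac12$.} Here $\kappa\ge1-2F$, so $m$, $E$ and $E_1$ are bounded, and $h\asymp bw_+^{2-2F}$. As $w\to\infty$, the functions $E$ and $E_1$ approach \eqref{pure}, with $\kappa=1-2F_0$ if $bw\to0$ and with $\kappa=2-2F_0$ if $bw\to\infty$.

Fix $K$ large. On $w\ge K/b$ we have $E,E_1\ge c$, and the measure $w^{-F}dp$ has mass at least $c\sqrt h\,w_+^{-F}$ there. On $w\le K/b$ this measure is at most $Ch^{-1/2}w^{-3F}dw$. Note that
\[
\frac{b^{3F-1}h^{-1/2}}{\sqrt h\,w_+^{-F}}\asymp\beta^{3F-2}\to0 .
\]
If $F_0<\frac13$, the whole interval $[1,K/b]$ has mass $O(b^{3F-1}h^{-1/2})$. So $R\ge c\sqrt h\,w_+^{-F}$. This dominates $h^2|L|=O(h^{-1/2})$, because $hw_+^{-F}\asymp\beta w_+^{1-3F}\to\infty$. Thus $\tau'>0$.

If $F_0\ge\frac13$, then $E_1>0$ on $[K,1/(Kb)]$ as well. The interval $[1/(Kb),K/b]$ has mass $O(b^{3F-1}h^{-1/2})$, and $[1,K]$ has mass $O(h^{-1/2})$. Hence $hR'\ge-Ch^{-1/2}$. By Lemma~\ref{left}(b), $h^{5/2}|L|\to\infty$. Lemma~\ref{left}(d) now gives $(h^2\tau')'>0$.

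\emph{Case $F_0=\frac12$.} For $w\ge2$, both $\kappa-(2-2F)$ and $\theta\kappa$ are $O(1/(1+bw))$. Moreover $(2-2F)\Phi-g=O(\int_1^ww^{-2F}dw)$. So, for any fixed $\epsilon>0$,
\[
m=\frac1{2-2F}+O\Bigl(\frac{w^\epsilon}{1+bw}\Bigr).
\]
Therefore $E$ and $E_1$ differ from their values \eqref{pure} at $\kappa=2-2F$ by $O(w^{3\epsilon}/(1+bw))$. Since $\Phi\le Cw^\epsilon(1+bw)$, this error times $w^{-F}$ is $O(\Phi^{-3/4})$. With $\Gamma=\A(w^{-F})$ we get
\[
R=E_\infty\Gamma+O(h^{-1/4}),\qquad hR'=\frac{1-2F}{2-2F}\,E_\infty\Gamma+O(h^{-1/4}).
\]
Also $\Gamma\le C\A\Phi^{-F/(2-2F)}=h^{o(1)}$. At a critical orbit, $R=h^2|L|\ge h^{-o(1)}$ by Lemma~\ref{left}(b). Hence $E_\infty\Gamma\ge h^{-o(1)}$, which forces $1-2F\ge h^{-o(1)}$. It follows that $hR'\ge h^{-o(1)}$, while $h(h^2L)'\ge-Ch^{-1/2}$ by Lemma~\ref{left}(d). Thus $\tau''>0$.

\emph{Case $\frac12<F_0<2$.} Take $w_2=w_+/K$. We have $g(w_+\omega)/g(w_+)\to\omega^{2-2F_0}$ in $C^1[1/K,1]$. By Lemma~\ref{form}(c), $w_+^Fg(w_+)^{3/2}\tau_2'$ tends to
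\[
\frac1{\bar p(1/K)}-\int_{1/K}^1\frac{1-\omega^{2-F_0}}{\omega^{F_0+1}\,\bar p^{\,3}}\,d\omega,\qquad \bar p^{\,2}=2\int_\omega^1\omega^{1-2F_0}d\omega .
\]
This is negative for $K$ large: the first term tends to $0$ if $F_0\ge1$, and the integral diverges if $F_0<1$. By Lemmas \ref{form}(d) and~\ref{left}(b),
\[
\tau'\le-ch^{-1-1/(2F)}+Cw_+^{-F}h^{-3/2}.
\]
As $c\le h\le Cw_+$ and $F_0>\frac12$, the first term dominates.

\emph{Case $F_0=2$.} Now $h$ tends to the finite limit $h_0$. Lemma~\ref{form}(c) with $w_2=3$ gives $\tau'=B+I_1-(2-F)bI_2$. Here $B$ is analytic in $(h,\nu)$ near $(h_0,\nu_0)$, and $I_j=\int_{w\ge3}K_j\,dt$ with
\[
K_1=\frac{(F-1)(1-b)w-F}{G^2},\qquad K_2=\frac{w^2}{G^2}.
\]
For $3\le w\le w_+/2$ we have $K_j\,dt\asymp w^{j+2F-7/2}(1+bw)^{-5/2}dw$. The function $x^{j+1/2}(1+x)^{-5/2}$ is not integrable at infinity. Hence $I_j\to\infty$, and for each $K$ the share of $\{bw\le K\}$ in $I_j$ tends to zero.

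Write $w=w_+\omega$ and differentiate $I_j$ in $\log w_+$ for a fixed vector field. The lower limit contributes $O(1)$. The integrand is multiplied by $\theta\log K_j-F-\bar\kappa/2$, where $\bar\kappa$ is the mean of $\kappa$ on $[w,w_+]$ with respect to $d\Phi$. This factor is bounded, and it tends to $j-1$ as $bw\to\infty$. So the derivative of $I_j$ is $(j-1+o(1))I_j$, while that of $B$ is $o(1)$. At a critical orbit $(2-F)bI_2=(1+o(1))I_1$. Hence the derivative of $\tau'$ is $-(1+o(1))I_1<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assertion (1) is Proposition~\ref{zero}. For the others, Lemmas \ref{saddle}--\ref{infinite} and Proposition~\ref{model} describe all critical sequences. There is none with $b=0$, and $\tau''>0$ along those with $b<0$.

(2) Let $F_0>\frac14$. Along critical sequences with $b>0$ we have $\tau''>0$ if $F_0\le\frac12$, and $\tau''<0$ if $F_0>\frac12$. So there are $W$ and a neighbourhood of $\nu_0$ such that, for each non-isochronous $\nu$ in it, $\tau''$ has the same nonzero sign at all zeros of $\tau'$ with $w_+\ge W$. The condition $w_+\ge W$ defines an interval, so there is at most one such zero. The lower bound is \cite[Theorem~A(c)]{MV}.

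(3) For $b\le0$ the same argument gives at most one zero. Let $b>0$. If $F_0<\frac14$, the zeros have $\beta$ in a compact subset of $(0,\infty)$. By Lemma~\ref{conv}, Proposition~\ref{model}(a) and Rolle's theorem, there are at most two. If $F_0=\frac14$, they have either $\beta\to0$ and $\tau''<0$, or $\beta$ tending to the only possible positive zero of $M$ and $\tau''>0$. There is at most one of each kind.

For the lower bound, Proposition~\ref{model}(c) gives $\beta_2>0$ with $M(\frac14,\beta_2)<0$. So $M(F,\beta_2)<0$ on an interval $[F_1,\frac14]$. Fix $F\in[F_1,\frac14)$. Since $M(F,0)>0$, there is $\beta_1\in(0,\beta_2)$ with $M(F,\beta_1)>0$. For small $b>0$, Lemmas \ref{conv} and~\ref{infinite} show that $\tau'$ has signs $+,-,+$ at
\[
w_+=\beta_1/b,\qquad w_+=\beta_2/b,\qquad w_+=1/b^2 .
\]
This gives two critical periodic orbits, isolated by analyticity. As $b\to0$ they have $h\to\infty$, so they tend to the boundary of the half-plane $w>0$, which is $\Pi_{(0,F)}$. The case $F=\frac14$ follows by a diagonal argument.
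\end{proof}

\section*{Appendix}
\setcounter{section}{1}\setcounter{lem}{0}
\renewcommand{\thelem}{A.\arabic{lem}}

We determine here the zeros of the limit function $M$. The main device is Marchaud's form of the derivative of order $\frac12$, which turns concavity in logarithmic coordinates into monotonicity.

\begin{prop}\label{model}
The function $M$ has the following properties.
\begin{enumerate}[(a)]
\item Let $0<F<\frac13$. Then $M(F,0)$ has the sign of $1-4F$. If $F<\frac14$, then $M(F,\cdot)$ has no negative zero, and at most two positive ones counted with multiplicity. If $F\ge\frac14$, then $\beta M_\beta>0$ at every zero $\beta\ne0$.
\item Let $\frac34<F\le2$. Then $M(F,0)$ has the sign of $F-1$, and $M_\beta<0$ at every zero $\beta\ne0$.
\item At $(\frac14,0)$ and at $(1,0)$ we have $M_F\ne0$ and $M_\beta<0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\beta\ne0$, a rescaling identifies $M$, up to a positive factor, with the same integral for
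\[
g=w^{1-2F}(1+bw),\qquad b=\operatorname{sgn}\beta,\qquad w_+=|\beta| .
\]
For $F\ne1$ we put $k=1-2F$ and take $\Phi=\frac{w^k}k+b\frac{w^{k+1}}{k+1}$. Then $m=\frac{k+1-\gamma}{k(k+1)}$ and $\theta\gamma=\gamma(1-\gamma)$.

(a) Here $E=\frac1{4F}-Q$, with $Q$ as in \eqref{Q}. For $\gamma=0$ this equals $\frac{1-4F}{4F(1-2F)^2}$, and for $F=\frac14$ it is $-\frac43\gamma+O(\gamma^2)$. This gives the sign of $M(F,0)$, and assertion (c) at $(\frac14,0)$.

Let $f(h)=h^{F/k-1/2}\A(w^{-F}E)$. As $h\to0$, it tends to a limit with the sign of $1-4F$. Put $\zeta=w^{-F}\gamma$. Then $(\Theta+F/k)(w^{-F}/F)=\zeta/(k(k+1))$. By \eqref{abel}, $f'$ is a positive multiple of $\A\psi$, where
\[
\psi=(\tfrac14-\Theta^2)\zeta=(\tfrac14-\varepsilon^2-\Theta\varepsilon)\zeta,\qquad \varepsilon=\frac{\Theta\zeta}\zeta=m(1-F-\gamma).
\]
The function $\varepsilon$ decreases with $\gamma$ for $\gamma\le1$. It exceeds $1$ at $\gamma=0$ and equals $-F/(k+1)>-\frac12$ at $\gamma=1$. If $b<0$, then $\zeta<0$, $\varepsilon>1$ and $\Theta\varepsilon>0$. So $\psi>0$ and $f'>0$.

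Let $b>0$ and put $S=\Phi^{1/2}(\varepsilon-\frac12)\zeta$. Then $\Theta S=-\Phi^{1/2}\psi$, and integration by parts gives
\begin{equation}\label{march}
\A\psi=2^{-3/2}\int_0^1\frac{S(hs)-S(h)}{s^{1/2}(1-s)^{3/2}}\,ds .
\end{equation}
We have
\[
k(k+1)(\varepsilon-\tfrac12)=\gamma^2-3(1-F)\gamma+1-F=(\gamma_1-\gamma)(\gamma_2-\gamma),\qquad 0<\gamma_1<\tfrac12,\quad\gamma_2>1 .
\]
For $\gamma\ge\gamma_1$ we have $|\varepsilon|\le\frac12$ and $\Theta\varepsilon<0$, so $\psi>0$ and $S$ decreases. As $S>0$ for $\gamma<\gamma_1$, \eqref{march} is positive when $\gamma(w_+)\ge\gamma_1$.

For $\gamma<\gamma_1$,
\[
\frac{\Theta S}S=\frac12+\varepsilon-\chi,\qquad \chi=\frac{m\gamma(1-\gamma)(3-3F-2\gamma)}{(\gamma_1-\gamma)(\gamma_2-\gamma)} .
\]
In $\partial_\gamma\log\chi$, the terms $\frac1\gamma+\frac1{\gamma_1-\gamma}$ add up to at least $8$, and each of the three negative terms is at least $-2$. So $\Theta S/S$ strictly decreases, and $\partial_h\bigl(S(hs)/S(h)\bigr)>0$ for $0<s<1$. By \eqref{march}, $\A\psi/S(h)$ has positive derivative in this range. It is negative for small $h$, because $\psi<0$ there.

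Thus, for $b>0$, $f'$ has exactly one zero, which is simple, and $f'$ changes there from negative to positive. Together with the sign of $f(0^+)$, this proves (a).

(b) Now $G_z=w\bigl(1-F+(2-F)bw\bigr)$. This gives the sign of $M(F,0)$, and assertion (c) at $(1,0)$. It also shows that $M$ has no zero $\beta\ne0$ unless $F<2$ and $b(F-1)>0$.

In that case $\Phi<0$, and $\Phi\to-\infty$ as $w\to0$. By the second form in Lemma~\ref{form}(c), $M$ is a positive multiple of
\[
\int_1^\infty\Bigl(1-\frac{G(h)}{G(hs)}\Bigr)\frac{ds}{(s-1)^{3/2}},
\]
where $G$ is regarded as a function of $\Phi$. With $\gamma_0=F-1$,
\[
\Theta\log G=m(\gamma-\gamma_0)=-\frac{(\gamma-\gamma_0)(\gamma+2\gamma_0)}{2\gamma_0(2F-1)} .
\]
This decreases with $\gamma$, since $\gamma\gamma_0>0$. Moreover $\theta\gamma$ has the sign of $b$, and $hs<h<0$. Hence $\partial_h\log\bigl(G(h)/G(hs)\bigr)$ has the sign of $b$. The derivative of the integral in $h$ therefore has the sign of $-b$. As $h$ increases with $|\beta|$, we conclude that $M_\beta<0$ at every zero.
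\end{proof}

\end{document}
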